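\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{definition}[theorem]{\it Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\E{\mathbb E}\def\P{\mathbb P}
\def\w{\omega}\def\e{\varepsilon}
\def\Uset{\mathcal U}\def\Diff{\mathcal D}\def\cK{\mathcal K}
\def\ri{\mathrm{ri}\,}
\def\ximin{{\underline\xi}}\def\ximax{{\overline\xi}}
\def\dto{\rightsquigarrow}

\begin{document}
\title[Busemann functions by path crossing]{Busemann functions and stationary cocycles\\ for the corner growth model by path crossing}
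\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Busemann function, cocycle, corner growth model, last-passage percolation, path crossing.}
\subjclass[2020]{60K35, 60K37}

\begin{abstract}
We give a short proof of the theorem of Georgiou, Rassoul-Agha and Sepp\"al\"ainen on the existence of Busemann functions in planar directed last-passage percolation with general i.i.d.\ weights. The difference of the passage times to two targets is quasiconcave along a row of the lattice. This makes the increments of the passage time converge in $L^1$ in every direction of differentiability of the shape function, and the same fact then gives almost sure convergence. The whole family of stationary cocycles is obtained on the original space of weights. Apart from textbook facts, the only input is the shape theorem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

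In the {\sl corner growth model} each site $x\in\Z^2$ carries a random weight $\w_x$, and the weights are i.i.d. The {\sl last-passage time} from $x$ to $y\ge x$ is
\be\label{G}
G_{x,y}=\max_{x_{0,n}}\sum_{k=0}^{n-1}\w_{x_k},
\ee
where $x_{0,n}$ ranges over the paths from $x_0=x$ to $x_n=y$ with steps in $\{e_1,e_2\}$. A maximizing path is a {\sl geodesic}. To first order $G_{0,v}$ is a deterministic concave function $g(v)$. Finer information is held by the {\sl Busemann functions}, the limits of $G_{x,v}-G_{y,v}$ as $v$ goes to infinity in a given direction.

Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS,GRS17} proved that these limits exist almost surely under a local differentiability condition on $g$. They derived this from a family of shift-covariant cocycles indexed by directions. We reprove both the limit theorem \cite[Theorem 2.2]{GRS} and the existence theorem for the cocycles \cite[Theorem 4.2]{GRS}.

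Earlier proofs follow one of two routes. Newman's \cite{New} goes through straightness and coalescence of geodesics, and it needs curvature of $g$. The other route builds a stationary cocycle on an enlarged probability space and then compares it with the passage times. In \cite{GRS} the cocycle comes from the queueing fixed points of \cite{MP,Pra}. Janjigian and Rassoul-Agha \cite{JR}, adapting Damron and Hanson \cite{DH}, replaced the queues by weak limits of Ces\`aro averages, and thereby removed the assumption that the weights are bounded below. Theirs is the simplest earlier proof known to us. Both versions rest on a uniform ergodic theorem for cocycles and on an analysis of the stationary model. That the cocycles are functions of the weights alone, in all directions, was shown later by Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS25}, who used coalescence and ideas of Ahlberg and Hoffman \cite{AH}.

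The proof below has no queues, weak limits, enlarged space, uniform ergodic theorem for cocycles, or semi-infinite geodesics. It compares two distant targets $v$ and $w$ directly. By planarity, the increments of
\[ j\longmapsto G_{je_1,v}-G_{je_1,w} \]
change sign at most once. If $v$ and $w$ have nearly the same direction, and $g$ is differentiable there, the sum of these increments over a long block is small compared with the length of the block. With only one change of sign there is almost no cancellation, so the individual increments are small. This is a Cauchy criterion, and it produces the cocycles as $L^1$ limits. A second use of the single change of sign traps the finite increments between the cocycles of nearby directions, which gives almost sure convergence.

Several ingredients are borrowed. The exchange of crossing paths, and its use for inequalities between mean passage times, go back to Alm \cite{Alm} and Alm and Wierman \cite{AW}. The principle that minimizers cross at most once is familiar from Aubry--Mather theory \cite{AL}. Finding the mean of a Busemann function by telescoping, and comparing it with the passage time, is an idea of Garet and Marchand \cite{GM} and Hoffman \cite{Hof}. The final squeeze between nearby directions is that of \cite{GRS}. Our contribution is the Cauchy argument of Section \ref{sec:coc} and the one-row comparison of Section \ref{sec:bus}.

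Differentiability of $g$ has recently been proved when $\w_0^+$ has more than four moments \cite{JRS26}. For such weights the regularity hypotheses below hold automatically. We make no use of that result. We also do not revisit the results of \cite{GRS} on geodesics, the competition interface and the percolation cone.

\smallskip
{\bf Organization of the paper.}
Section \ref{sec:results} states the results. Section \ref{sec:cross} contains the deterministic lemma. Section \ref{sec:coc} proves $L^1$ convergence and Section \ref{sec:bus} proves almost sure convergence. Section \ref{sec:all} extends the cocycles to all directions.

\smallskip
{\bf AI use statement.}
The arguments and the text were produced by the AI model Claude. They have not been refereed or formally verified.

\smallskip
{\bf Notation and conventions.}
We write $\Z_+=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$, and $\abs{x}$ is the $\ell^1$ norm of $x\in\R^2$. Inequalities between vectors and integer parts of vectors are taken in each coordinate. The set of directions is the segment $\Uset=[e_2,e_1]$, and $\ri\Uset$ is $\Uset$ without its endpoints. We write $\zeta\prec\xi$, and say that $\zeta$ is left of $\xi$, if $\zeta\cdot e_1<\xi\cdot e_1$. For $\xi\in\ri\Uset$, the notation $v\dto\xi$ means that $v\in\Z_+^2$, $\abs v\to\infty$ and $v/\abs v\to\xi$. This mode of convergence is unaffected by adding a fixed vector to $v$.

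\section{Main results}\label{sec:results}

\subsection{Assumptions}
Let $\Omega=\R^{\Z^2}$, with shifts $(T_x\w)_y=\w_{x+y}$. Throughout,
\be\label{ass}
\text{the weights are i.i.d.\ under $\P$, and $\E\abs{\w_0}^{2+\e}<\infty$ for some $\e>0$.}
\ee
The lower bound on the weights assumed in \cite{GRS} is not needed. Reflection in the diagonal preserves $\P$, so each statement about horizontal increments has a vertical counterpart.

\subsection{Last-passage percolation}
We use Martin's shape theorem \cite[Theorem 5.1]{Mar}. Under \eqref{ass} there is a deterministic, continuous, concave, $1$-homogeneous function $g:\R_+^2\to\R$ such that
\be\label{shape}
\lim_{n\to\infty}\;n^{-1}\max_{v\in\Z_+^2:\,\abs v=n}\abs{G_{0,v}-g(v)}=0\qquad\P\text{-almost surely.}
\ee
It follows that
\be\label{shapeL1}
\E\abs{G_{0,v}-g(v)}=o(\abs v)\qquad\text{as }\abs v\to\infty.
\ee
Indeed, superadditivity and the law of large numbers give $\E G_{0,v}\le g(v)$, so the left side is at most $2\E(g(v)-G_{0,v})^+$. The variables $\abs v^{-1}(g(v)-G_{0,v})^+$ tend to zero almost surely. They are uniformly integrable because $G_{0,v}$ is at least the weight of one fixed path.

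\subsection{Gradients and convexity}
Let $\Diff$ be the set of points of $\ri\Uset$ at which $g$ is differentiable. It omits at most countably many points of $\ri\Uset$. For $\xi\in\ri\Uset$ let $\nabla g(\xi-)$ and $\nabla g(\xi+)$ be the limits of $\nabla g(\zeta)$ as $\zeta\in\Diff$ tends to $\xi$ from the left and from the right. Their coordinates are denoted by $\partial_ig(\xi\pm)$. The following are standard consequences of concavity and homogeneity.
\begin{enumerate}[\ \ \rm(G1)]
\item We have $g(y)\le\nabla g(\xi\pm)\cdot y$ for all $y\in\R_+^2$, with equality at $y=\xi$. For $\xi\in\Diff$ the only vector with this property is $\nabla g(\xi)=\nabla g(\xi\pm)$.
\item Both $\nabla g(\zeta+)$ and $\nabla g(\zeta-)$ tend to $\nabla g(\xi+)$ as $\zeta\to\xi$ from the right, and to $\nabla g(\xi-)$ as $\zeta\to\xi$ from the left.
\item If $\xi\prec\zeta$ then $\partial_1g(\xi-)\ge\partial_1g(\xi+)\ge\partial_1g(\zeta-)$. By (G1), two one-sided gradients with the same first coordinate are equal.
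\end{enumerate}
For $\xi\in\Diff$, the set
\[ \Uset_\xi=\{\zeta\in\ri\Uset: g(\zeta)=\nabla g(\xi)\cdot\zeta\} \]
is a segment that contains $\xi$. It may reduce to a point.

\subsection{Cocycles}
\begin{definition}
A measurable function $B:\Omega\times\Z^2\times\Z^2\to\R$ is a {\rm shift-covariant $L^1$ cocycle} if every $B(x,y)$ is integrable and, almost surely, for all $x,y,z\in\Z^2$,
\[ B(x,y)+B(y,z)=B(x,z)\quad\text{and}\quad B(\w,x+z,y+z)=B(T_z\w,x,y). \]
It {\rm recovers the weights} if, almost surely, $B(x,x+e_1)\wedge B(x,x+e_2)=\w_x$ for all $x$.
\end{definition}

\subsection{Busemann functions}
The main result is Theorem 2.2 of \cite{GRS}, without the lower bound on the weights.

\begin{theorem}\label{thm:buse}
Let $\xi\in\Diff$ and suppose that $\Uset_\xi=[\ximin,\ximax]$ with $\ximin\preceq\ximax$ both in $\Diff$. Then there exist a shift-covariant $L^1$ cocycle $B$ and an event $\Omega_0$ of probability one with the following property. If $\w\in\Omega_0$ and $v_n\in\Z_+^2$ is any sequence such that
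\be\label{vn}
\abs{v_n}\to\infty\quad\text{and all limit points of $v_n/\abs{v_n}$ lie in $[\ximin,\ximax]$,}
\ee
then
\be\label{lim}
B(\w,x,y)=\lim_{n\to\infty}\bigl(G_{x,v_n}(\w)-G_{y,v_n}(\w)\bigr)\qquad\text{for all }x,y\in\Z^2.
\ee
Moreover, $\E B(x,x+e_i)=\partial_ig(\zeta)$ for all $\zeta\in\Uset_\xi$, $x\in\Z^2$ and $i\in\{1,2\}$.
\end{theorem}

The cocycle $B$ is supplied by the next theorem, which makes no assumption on the endpoints of $\Uset_\xi$.

\begin{theorem}\label{thm:L1}
For every $\xi\in\Diff$ and $x,y\in\Z^2$ the limit
\[ B^\xi(x,y)=\lim_{v\dto\xi}\,(G_{x,v}-G_{y,v}) \]
exists in $L^1(\P)$. It is a shift-covariant $L^1$ cocycle that recovers the weights, and $\E B^\xi(x,y)=\nabla g(\xi)\cdot(y-x)$.
\end{theorem}

Monotone limits then give Theorem 4.2 of \cite{GRS}, with $\Omega$ itself in place of the enlarged space.

\begin{theorem}\label{thm:all}
There are Borel functions $B^{\xi\pm}(\w,x,y)$ on $\Omega$, for $\xi\in\ri\Uset$ and $x,y\in\Z^2$, with the following properties.
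\begin{enumerate}[\ \ \rm(i)]
\item $B^{\xi\pm}(x,x+e_i)$ depends only on $\{\w_y:y\ge x\}$. For each $\xi$ and each sign, the process
\[ \bigl(\w_x,\,B^{\xi\pm}(x,x+e_1),\,B^{\xi\pm}(x,x+e_2)\bigr)_{x\in\Z^2} \]
is ergodic under each of $T_{e_1}$ and $T_{e_2}$. For each $z$, the values of all these processes at the sites $x\not\le z$ are jointly independent of $\{\w_x:x\le z\}$.
\item Each $B^{\xi\pm}$ is a shift-covariant $L^1$ cocycle that recovers the weights, and $\E B^{\xi\pm}(0,e_i)=\partial_ig(\xi\pm)$.
\item Two of these cocycles with the same mean vector are equal for every $\w$. If $\xi\in\Diff$ then $B^{\xi+}=B^{\xi-}$ is a version of $B^\xi$.
\item On one event of probability one, for all $x\in\Z^2$ and all $\xi\prec\zeta$ in $\ri\Uset$,
\begin{align*}
B^{\xi-}(x,x+e_1)&\ge B^{\xi+}(x,x+e_1)\ge B^{\zeta-}(x,x+e_1),\\
B^{\xi-}(x,x+e_2)&\le B^{\xi+}(x,x+e_2)\le B^{\zeta-}(x,x+e_2).
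\end{align*}
For fixed $\xi$, the variables $B^{\zeta\pm}(x,x+e_i)$ converge almost surely and in $L^1$ to $B^{\xi+}(x,x+e_i)$ as $\zeta\to\xi$ from the right, and to $B^{\xi-}(x,x+e_i)$ as $\zeta\to\xi$ from the left.
\end{enumerate}
\end{theorem}

By (G1), $\xi$ maximizes $g(\zeta)-\nabla g(\xi\pm)\cdot\zeta$ over $\zeta\in\Uset$. In the language of \cite{GRS}, the tilt $-\nabla g(\xi\pm)$ of $B^{\xi\pm}$ is therefore dual to $\xi$.

\section{Path crossing}\label{sec:cross}

In this section $\w$ is fixed and arbitrary. For $x,y\le v$ put
\[ \Delta_v(x,y)=G_{x,v}-G_{y,v},\qquad I_v=\Delta_v(0,e_1). \]
The function $\Delta_v$ is additive, and \eqref{G} gives
\begin{align}
&\Delta_v(x+z,y+z)=\Delta_{v-z}(x,y)\circ T_z,\label{cov}\\
&\Delta_v(x,y)\ge G_{x,y}&&\text{if }x\le y\le v,\label{super}\\
&\Delta_v(x,x+e_1)\wedge\Delta_v(x,x+e_2)=\w_x&&\text{if }x+e_1+e_2\le v.\label{rec}
\end{align}
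A function $\varphi$ on an interval of integers is {\sl quasiconcave} if $\varphi(j)\ge\varphi(i)\wedge\varphi(k)$ whenever $i<j<k$.

\begin{lemma}\label{lm:cross}
Let $v,w\in\Z_+^2$.
\begin{enumerate}[\ \ \rm(a)]
\item If $1\le w\cdot e_1\le v\cdot e_1$ and $w\cdot e_2\ge v\cdot e_2$, then $I_v\le I_w$.
\item If $\abs v\le\abs w$, then $\varphi(j)=G_{je_1,v}-G_{je_1,w}$ is quasiconcave on the integers $j\le(v\cdot e_1)\wedge(w\cdot e_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a geodesic from $x$ to $v$ meets a geodesic from $y$ to $w$, then exchanging their tails at a common vertex gives
\be\label{swap}
G_{x,v}-G_{x,w}\le G_{y,v}-G_{y,w}.
\ee
Call the antidiagonal $\{u:u\cdot(e_1+e_2)=n\}$ level $n$. The horizontal displacement between two paths changes by at most one from each level to the next. So two paths meet if one of them is weakly left of the other on some level and weakly right of it on some level.

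(a) On level $1$, a geodesic from $0$ to $v$ is weakly left of a geodesic from $e_1$ to $w$. On level $\abs v\wedge\abs w$ it is weakly right of it. Apply \eqref{swap} with $x=0$ and $y=e_1$.

(b) Let $i<j<k$ and let $\pi$ be a geodesic from $je_1$ to $w$. See Figure \ref{fig}. On level $j$, $\pi$ is weakly right of a geodesic from $ie_1$ to $v$. On level $k$, it is weakly left of a geodesic from $ke_1$ to $v$. On level $\abs v$ both of these geodesics are at $v$, so $\pi$ meets the first if it passes weakly left of $v$, and the second otherwise. By \eqref{swap}, either $\varphi(i)\le\varphi(j)$ or $\varphi(k)\le\varphi(j)$.
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\draw[gray] (-1,0)--(9.5,0);
\draw[gray,dashed] (3.7,5.3)--(9,0);
\draw[thick] (0,0)--(0,1)--(1,1)--(1,2)--(4,2)--(4,3)--(6,3);
\draw[thick] (4,0)--(5,0)--(5,1)--(6,1)--(6,3);
\draw[line width=1.8pt,red!65!black] (2,0)--(2,1)--(3,1)--(3,4)--(6,4)--(6,5)--(8,5);
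\fill (0,0) circle (0.11) node[below] {$ie_1$};
\fill (2,0) circle (0.11) node[below] {$je_1$};
\fill (4,0) circle (0.11) node[below] {$ke_1$};
\fill (6,3) circle (0.11) node[right] {$\ v$};
\fill (8,5) circle (0.11) node[right] {$w$};
\draw[fill=white] (3,2) circle (0.14);
\node[left] at (3,3.4) {$\pi$};
\end{tikzpicture}
\end{center}
\caption{\small To pass the level of $v$ (dashed), the geodesic $\pi$ has to meet one of the two geodesics that enclose it.}
\label{fig}
\end{figure}

\section{Shift-covariant cocycles}\label{sec:coc}

This section proves Theorem \ref{thm:L1}. Fix $\xi\in\Diff$ and write $p=\nabla g(\xi)$ and $\alpha=p\cdot e_1$. We first control the means of the increments, and then their sums over long blocks.

\begin{lemma}\label{lm:mean}
For all $x,y\in\Z^2$, $\E\Delta_v(x,y)\to p\cdot(y-x)$ as $v\dto\xi$.
\end{lemma}

\begin{proof}
Let $a(v)=\E G_{0,v}$. Then $\E I_v=a(v)-a(v-e_1)$, and by Lemma \ref{lm:cross}(a) this is nonincreasing in $v\cdot e_1$. Hence, for $1\le k\le v\cdot e_1$,
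\[ \frac{a(v+ke_1)-a(v)}k\;\le\;\E I_v\;\le\;\frac{a(v)-a(v-ke_1)}k\,. \]
Take $k=\fl{t\abs v}$ with a small $t>0$ and let $v\dto\xi$. By \eqref{shapeL1} the two bounds converge to $t^{-1}(g(\xi+te_1)-g(\xi))$ and $t^{-1}(g(\xi)-g(\xi-te_1))$. Letting $t\searrow0$ gives $\E I_v\to\alpha$. Reflection gives $\E\Delta_v(0,e_2)\to p\cdot e_2$. The general case follows from \eqref{cov} and additivity.
\end{proof}

\begin{lemma}\label{lm:block}
Let $\rho(K)=\varlimsup_{v\dto\xi}\E\abs{\Delta_v(0,Ke_1)-K\alpha}$. Then $\rho(K)/K\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta(z)=p\cdot z-g(z)$, which is nonnegative on $\R_+^2$ by (G1). For $y\in\Z^2$ and $z\in\Z_+^2$ consider
\[ X_v(y,z)=\Delta_v(y,y+Kz)-Kp\cdot z. \]
By Lemma \ref{lm:mean} its mean tends to zero as $v\dto\xi$. By \eqref{super} its negative part is at most $K\delta(z)+\abs{G_{y,y+Kz}-g(Kz)}$. Since $\abs X=X+2X^-$, \eqref{shapeL1} gives
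\[ \varlimsup_{v\dto\xi}\E\abs{X_v(y,z)}\le2K\delta(z)+o(K), \]
where the error term does not depend on $y$. Now
\[ \Delta_v(0,Ke_1)-K\alpha=X_v(-Kz,z+e_1)-X_v(-Kz,z), \]
and therefore $\varlimsup_{K\to\infty}\rho(K)/K\le2\delta(z+e_1)+2\delta(z)$ for every $z\in\Z_+^2$.

Take $z=\fl{m\xi}$ and let $m\to\infty$. The function $\delta$ is homogeneous, and both $\delta$ and its gradient vanish at $\xi$. So $\delta(z)$ and $\delta(z+e_1)$ are of the form $m\,\delta(\xi+O(1/m))$ and tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
{\bf Step 1.} We show that $I_v$ is Cauchy in probability, that is,
\be\label{cauchy}
\E\bigl[\,\abs{I_v-I_w}\wedge1\bigr]\to0\qquad\text{as $v\dto\xi$ and $w\dto\xi$.}
\ee
We may assume $\abs v\le\abs w$. With $\varphi$ as in Lemma \ref{lm:cross}(b), put
\[ d_j=\varphi(j)-\varphi(j+1)=(I_{v-je_1}-I_{w-je_1})\circ T_{je_1}. \]
For fixed $j\ge0$, Lemmas \ref{lm:cross}(a) and \ref{lm:mean} give $\E\abs{I_{v-je_1}-I_v}=\E I_{v-je_1}-\E I_v\to0$, and likewise for $w$. Hence
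\be\label{stat}
\E\bigl[\,\abs{d_j}\wedge1\bigr]=\E\bigl[\,\abs{I_v-I_w}\wedge1\bigr]+o(1).
\ee

There are no indices $i<k$ with $d_i>0>d_k$. Otherwise the minimum of $\varphi$ over $\{i+1,\dots,k\}$ would be smaller than both $\varphi(i)$ and $\varphi(k+1)$, contrary to quasiconcavity.

Fix $K,L\in\N$ and cut $\{0,\dots,KL-1\}$ into $L$ consecutive blocks of length $K$. By the previous paragraph, at most one block contains both a positive and a negative $d_j$. On every other block the sum of the $\abs{d_j}$ equals the absolute value of the sum of the $d_j$. Thus
\[ \sum_{j=0}^{KL-1}\bigl(\abs{d_j}\wedge1\bigr)\;\le\;K+\sum_{\ell=0}^{L-1}\bigl\lvert(\Delta_v-\Delta_w)\bigl(\ell Ke_1,(\ell+1)Ke_1\bigr)\bigr\rvert. \]
By \eqref{cov}, the expectation of each term of the last sum has limit superior at most $2\rho(K)$. Take expectations, use \eqref{stat} and divide by $KL$:
\[ \varlimsup_{v,w\dto\xi}\E\bigl[\,\abs{I_v-I_w}\wedge1\bigr]\le\frac1L+\frac{2\rho(K)}K\,. \]
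Letting $K,L\to\infty$ proves \eqref{cauchy}, by Lemma \ref{lm:block}.

\smallskip
{\bf Step 2.} By Step 1, reflection, \eqref{cov} and additivity, every $\Delta_v(x,y)$ converges in probability as $v\dto\xi$. Call the limit $B^\xi(x,y)$. Passing to the limit in \eqref{cov}--\eqref{rec} shows that $B^\xi$ is additive, is shift-covariant, recovers the weights, and satisfies $B^\xi(0,z)\ge G_{0,z}$ for $z\in\Z_+^2$.

Since $\Delta_v(0,e_i)\ge\w_0$, Fatou's lemma and Lemma \ref{lm:mean} show that $B^\xi(0,e_i)$ is integrable and that the vector $q=(\E B^\xi(0,e_1),\E B^\xi(0,e_2))$ satisfies $q\le p$. On the other hand $q\cdot z\ge\E G_{0,z}$, and letting $z\dto\xi$ gives $q\cdot\xi\ge g(\xi)=p\cdot\xi$. Both coordinates of $\xi$ are positive, so $q=p$.

The nonnegative variables $\Delta_v(0,e_i)-\w_0$ thus converge in probability, and their means converge to the mean of the limit. By Scheff\'e's lemma they converge in $L^1$. By \eqref{cov} and additivity, so does every $\Delta_v(x,y)$.
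\end{proof}

The cocycles are ordered. For $\zeta\prec\eta$ in $\Diff$, apply Lemma \ref{lm:cross}(a) and its reflection to the targets $\fl{n\zeta}$ and $\fl{n\eta}$ and let $n\to\infty$. This gives, almost surely,
\be\label{mono}
B^\zeta(0,e_1)\ge B^\eta(0,e_1)\quad\text{and}\quad B^\zeta(0,e_2)\le B^\eta(0,e_2).
\ee
Consequently
\be\label{iso}
\E\abs{B^\zeta(0,e_i)-B^\eta(0,e_i)}=\abs{\partial_ig(\zeta)-\partial_ig(\eta)}\qquad\text{for all }\zeta,\eta\in\Diff.
\ee

\section{Busemann functions}\label{sec:bus}

Let $\xi$ be as in Theorem \ref{thm:buse} and again write $\alpha=\partial_1g(\xi)$. Every $\theta\in\Uset_\xi$ lies in $\Diff$, the endpoints by hypothesis and the other points because $g$ is linear near them. By (G1), $\nabla g(\theta)=\nabla g(\xi)$ for all these $\theta$, while $\nabla g(\zeta)\ne\nabla g(\xi)$ for $\zeta\in\Diff\smallsetminus\Uset_\xi$. By (G3), then, $\partial_1g(\zeta)>\alpha$ if $\zeta\prec\ximin$ and $\partial_1g(\zeta)<\alpha$ if $\zeta\succ\ximax$.

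\begin{lemma}\label{lm:trap}
Fix $\zeta\in\Diff\smallsetminus\Uset_\xi$. Almost surely, for every sequence $v_n$ that satisfies \eqref{vn} and all large $n$,
\[ I_{v_n}\le B^\zeta(0,e_1)\ \text{ if }\zeta\prec\ximin,\qquad\text{and}\qquad I_{v_n}\ge B^\zeta(0,e_1)\ \text{ if }\zeta\succ\ximax. \]
\end{lemma}

\begin{proof}
Let $\beta=\partial_1g(\zeta)$. By Egorov's theorem there is an event $A$ with $\P(A)>0$ on which the convergence in \eqref{shape} is uniform. By Theorem \ref{thm:L1} there is a deterministic sequence $w_m\dto\zeta$ along which $\Delta_{w_m}(x,y)\to B^\zeta(x,y)$ almost surely for all $x,y$. Fix $\w$ such that these limits hold, \eqref{shape} holds for $\w$ and $T_{e_1}\w$, and
\begin{itemize}
\item $k^{-1}B^\zeta(0,ke_1)\to\beta$ as $k\to\pm\infty$;
\item the set $\cK=\{k\in\Z:T_{ke_1}\w\in A\}$ has density $\P(A)$ in both $\Z_+$ and $-\Z_+$.
\end{itemize}
By Birkhoff's ergodic theorem, almost every $\w$ has all these properties.

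If the conclusion fails for some sequence, it fails at every term of a subsequence whose directions converge. So it is enough to treat a sequence $v_n\dto\theta$ with $\theta\in\Uset_\xi$. Define
\[ \varphi_n(j)=G_{je_1,v_n}+B^\zeta(0,je_1)\qquad\text{for integers }j\le v_n\cdot e_1. \]
This is the limit of $G_{je_1,v_n}-G_{je_1,w_m}+G_{0,w_m}$ as $m\to\infty$, so it is quasiconcave by Lemma \ref{lm:cross}(b). Note that
\be\label{diff}
\varphi_n(1)-\varphi_n(0)=B^\zeta(0,e_1)-I_{v_n}.
\ee

The function $t\mapsto g(\theta-te_1)+\beta t$ has derivative $\beta-\alpha\ne0$ at $t=0$. Choose $t$ of the same sign as $\beta-\alpha$, with $\abs t<\theta\cdot e_1$, such that
\[ g(\theta-te_1)+\beta t>g(\theta). \]
Since $\cK$ has a positive density on each half-line, there are $k_n\in\cK$ with $k_n/\abs{v_n}\to t$. We have $G_{k_ne_1,v_n}(\w)=G_{0,v_n-k_ne_1}(T_{k_ne_1}\w)$, and \eqref{shape} holds uniformly on $A$. Therefore
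\[ \frac{\varphi_n(k_n)}{\abs{v_n}}\to g(\theta-te_1)+\beta t,\qquad\text{while}\qquad\frac{\varphi_n(0)}{\abs{v_n}}\to g(\theta)\quad\text{and}\quad\frac{\varphi_n(1)}{\abs{v_n}}\to g(\theta). \]
So $\varphi_n(k_n)$ exceeds both $\varphi_n(0)$ and $\varphi_n(1)$ for large $n$.

If $\zeta\prec\ximin$ then $t>0$. Hence $0<1<k_n$ for large $n$, and quasiconcavity gives $\varphi_n(1)\ge\varphi_n(0)$. If $\zeta\succ\ximax$ then $t<0$. Hence $k_n<0<1$, and quasiconcavity gives $\varphi_n(0)\ge\varphi_n(1)$. In both cases \eqref{diff} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:buse}]
Take $B=B^\xi$, which has the stated mean by Theorem \ref{thm:L1}. Choose $\zeta_m,\eta_m\in\Diff$ with $\zeta_m\to\ximin$ from the left and $\eta_m\to\ximax$ from the right. By Lemma \ref{lm:trap}, on one event of probability one, for every $m$ and every sequence that satisfies \eqref{vn},
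\[ B^{\eta_m}(0,e_1)\le\varliminf_{n\to\infty}I_{v_n}\le\varlimsup_{n\to\infty}I_{v_n}\le B^{\zeta_m}(0,e_1). \]
Since $\ximin,\ximax\in\Diff$, both $\partial_1g(\zeta_m)$ and $\partial_1g(\eta_m)$ tend to $\alpha$. By \eqref{iso} the two outer terms converge to $B^\xi(0,e_1)$ in $L^1$, and hence almost surely along a subsequence. This proves \eqref{lim} for $(x,y)=(0,e_1)$, simultaneously for all sequences. Reflection gives it for $(0,e_2)$.

Condition \eqref{vn} is unaffected by adding a fixed vector to $v_n$. Let $\Omega_0$ be the event that $B^\xi$ is additive and covariant and that these two limits hold at $T_x\w$ for every $x\in\Z^2$. On $\Omega_0$, \eqref{cov} gives \eqref{lim} for all nearest neighbors $x,y$, and additivity gives it for all pairs.
\end{proof}

\section{Cocycles in all directions}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\Diff_0$ be a countable dense subset of $\Diff$. For $\zeta\in\Diff_0$, the variable $B^\zeta(0,e_i)$ is an $L^1$ limit of functions of $\{\w_y:y\ge0\}$. Fix a version $b_i^\zeta$ that is a Borel function of these weights. By \eqref{mono}, \eqref{iso} and (G3) there is a shift-invariant event $\Omega_1$ of probability one on which, for all $\zeta,\eta\in\Diff_0$,
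\be\label{order}
\partial_1g(\zeta)\ge\partial_1g(\eta)\quad\text{implies}\quad b_1^\zeta\ge b_1^\eta\ \text{ and }\ b_2^\zeta\le b_2^\eta.
\ee

Let $\Gamma=\{\nabla g(\xi\pm):\xi\in\ri\Uset\}$. For each $q\in\Gamma$ fix one monotone sequence $\zeta_n\in\Diff_0$ that converges in $\ri\Uset$ and satisfies $\nabla g(\zeta_n)\to q$. Put $b_i^q=\lim_nb_i^{\zeta_n}$ where this limit exists in $\R$, and $b_i^q=0$ elsewhere. On $\Omega_1$ the sequence $b_i^{\zeta_n}$ is monotone and lies between $b_i^\zeta$ and $b_i^\eta$ for two fixed $\zeta,\eta\in\Diff_0$. So it converges everywhere on $\Omega_1$, and in $L^1$. Define
\[ B^{\xi\pm}(\w,x,x+e_i)=b_i^q(T_x\w)\qquad\text{with }q=\nabla g(\xi\pm). \]
For general $x,y$, define $B^{\xi\pm}(x,y)$ by adding these increments, with signs, along the lattice path from $x$ to $y$ that moves first horizontally and then vertically.

Part (i). The first claim holds by construction. Ergodicity holds because the process is a factor of the i.i.d.\ weights. Independence holds because $x\not\le z$ and $y\ge x$ imply $y\not\le z$.

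Part (ii). $B^{\xi\pm}$ is the almost sure and $L^1$ limit of the cocycles $B^{\zeta_n}$, so it inherits the properties in Theorem \ref{thm:L1} and has mean vector $q$.

Part (iii). The definition depends only on $q$. If $\xi\in\Diff$, then $B^{\zeta_n}\to B^\xi$ in $L^1$ by \eqref{iso}.

Part (iv). Let $q,q'\in\Gamma$ with $q\cdot e_1>q'\cdot e_1$. Their defining sequences satisfy $\partial_1g(\zeta_n)>\partial_1g(\zeta'_n)$ for large $n$. So \eqref{order} gives $b_1^q\ge b_1^{q'}$ and $b_2^q\le b_2^{q'}$ on $\Omega_1$. Together with (G3), this proves the inequalities on $\Omega_1$. It also shows that $\E\abs{b_i^q-b_i^{q'}}=\abs{(q-q')\cdot e_i}$. The one-sided limits therefore hold in $L^1$ by (G2), and almost surely by monotonicity.
\end{proof}

\begin{remark}
In \cite{GRS} the cocycles live on a product space with countably many extra coordinates for each edge, and $B^{\xi\pm}(x,x+e_i)$ is a function of the coordinates of that edge. To put Theorem \ref{thm:all} in this form, take the image of $\P$ under the map
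\[ \w\longmapsto\bigl(\w,\;(b_i^\zeta(T_x\w))_{i\in\{1,2\},\,\zeta\in\Diff_0,\,x\in\Z^2}\bigr). \]
\end{remark}

\end{document}
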